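\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\BL}{\mathrm{BL}}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\Vert}{\Vert}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
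\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Spatial branching processes and the Continuum Random Tree:\\
a short proof through geometric skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Foutel-Rodier's invariance principle: the marked
genealogy of a critical branching process with types in a Polish space
converges to the Brownian Continuum Random Tree, and a single generation
converges to the Brownian coalescent point process. We look at the tree
every $m$ generations and keep the particles whose progeny survives for
$m$ more. Kolmogorov's estimate forces this skeleton to be asymptotically
a geometric Bienaym\'e--Galton--Watson tree, and a variance bound shows
that it carries the mass. Only two moments are used. We also derive
Kolmogorov's estimate from the convergence of the mean, without any
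extinction or irreducibility hypothesis.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $E$ be a Polish space of types. In a spatial branching process, a
particle of type $x$ lives for one generation and leaves children whose
types are the atoms of a finite point process
\[
    \Xi_x = \sum_{i=1}^{\abs{\Xi_x}} \delta_{\xi_{x,i}},
\]
independently of the other particles. Starting from one ancestor $\rho$,
this produces a planar tree $T$ with types $(X_v)_{v \in T}$. The question
is whether $T$, when it is large, resembles the Brownian Continuum Random
Tree (CRT).

For a single type the answer is Aldous' theorem \cite{Aldous}. It was
extended to finitely many types by Miermont \cite{Miermont}, to countably
many by de Raph\'elis \cite{Raphelis}, and to branching diffusions in
bounded domains by Powell \cite{Powell}. Two proofs are available for
general type spaces. Foutel-Rodier \cite{FR} computes the moments of all
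orders of the marked tree with a many-to-few formula, applies a method of
moments for infinite measures on metric measure spaces, and then proves
tightness in stronger topologies. Horton and Powell \cite{HP} treat
unmarked trees in continuous time under a second moment condition. They
prove a functional central limit theorem for a depth-first exploration
martingale and compare this martingale with the height function. Their
proof relies on the Kolmogorov and Yaglom limits of \cite{HKMPR}, and
assumes exponential convergence of the mean, almost sure extinction and an
irreducibility condition.

This article gives a more elementary proof of the results of \cite{FR}.
It needs no spine, no exploration martingale, no moment beyond the second
and no tightness criterion. The Brownian limit enters only through the
embedding of simple random walk in Brownian motion.

\subsection{The invariance principle}

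Write $\P_x$ for the law of the process with an ancestor of type $x$,
$U_n$ for its $n$-th generation, and $Z_n = \abs{U_n}$. Let $\norm{\cdot}$
be the supremum norm on $E$ and set
\[
    Mf(x) = \E\Big[ \sum_i f(\xi_{x,i}) \Big], \qquad
    Vf(x) = \E\Big[ \sum_{i \ne j} f(\xi_{x,i}) f(\xi_{x,j}) \Big],
\]
so that $M^n f(x) = \E_x[\sum_{v \in U_n} f(X_v)]$.

\begin{assumption} \label{ass:crit}
\leavevmode
\begin{enumerate}[(i)]
    \item There are a bounded continuous $h \colon E \to (0,\infty)$ and a
    probability measure $\pi$ on $E$ with $Mh = h$, $\pi M = \pi$ and
    $\ang{\pi,h} = 1$.
    \item For every bounded continuous $f \colon E \to \R$,
    \begin{equation} \label{eq:mean}
        \lim_{n \to \infty} \norm[\big]{M^n f - \ang{\pi,f} h} = 0.
    \end{equation}
    \item The family $(\abs{\Xi_x}^2)_{x \in E}$ is uniformly integrable,
    and $\Sigma^2 \coloneqq \ang{\pi, Vh}$ is positive.
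\end{enumerate}
\end{assumption}

This is implied by Assumption~1 of \cite{FR}, which asks for uniformly
bounded moments of all orders and in which $\Sigma^2 > 0$ is implicit.

Let $d$ be the graph distance on $T$, and let
$\tilde\mu_k = \sum_{v \in U_k} \delta_{(v,X_v)}$ and
$\mu = \sum_{k \ge 0} \tilde\mu_k$. The objects of study are the marked
metric measure spaces
\[
    \bar{\mathcal T}_n = \big( T, \tfrac{d}{n}, \rho, \tfrac{\mu}{n^2} \big),
    \qquad
    \bar{\mathcal U}_n = \big( \{\rho\} \cup U_n, \tfrac{d}{n}, \rho,
    \tfrac{\tilde\mu_n}{n} \big).
\]
Their limits are the free Brownian CRT, whose infinite ``law'' we denote
by $\bN$, and the Brownian coalescent point process (CPP)
$\mathcal U_{\mathrm b,\pi}$. Both have variance $\Sigma^2$ and independent
marks with law $\pi$. They are defined in Section~\ref{S:mmm}, together
with the topologies. We write $\mathscr L_x$ for a law under $\P_x$.

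\begin{theorem} \label{thm:vague}
Let Assumption~\ref{ass:crit} hold, and suppose that
\begin{equation} \label{eq:Vh}
    \lim_{n \to \infty} \norm[\big]{M^n (Vh) - \Sigma^2 h} = 0,
\end{equation}
as is the case when $Vh$ is continuous. Fix $x \in E$.
\begin{enumerate}[\rm (i)]
    \item $n \mathscr L_x(\bar{\mathcal T}_n) \to h(x) \bN$ vaguely, for the
    marked Gromov-vague topology.
    \item For every positive sequence $\eta_n \to 0$, we have
    $n \P_x(Z_n \ge \eta_n n) \to 2h(x)/\Sigma^2$. Given
    $\{Z_n > \eta_n n\}$, $\bar{\mathcal U}_n$ converges in law to
    $\mathcal U_{\mathrm b,\pi}$ for the marked Gromov-weak topology.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{FR}, with one necessary correction. The
assumption printed there is the continuity of
$x \mapsto \E[\abs{\Xi_x}^2]$, whereas the proof applies \eqref{eq:mean} to
$f = Vh$, in the induction step of \cite[Lemma~5.2]{FR}. This is our
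condition \eqref{eq:Vh}. Appendix~\ref{A:example} shows that the statement
is false under the printed assumption alone.
\end{remark}

The second and stronger theorem of \cite{FR} assumes Kolmogorov's estimate
for the survival probability $u_n(x) \coloneqq \P_x(Z_n > 0)$.

\begin{assumption} \label{ass:kolm}
$\lim_{n \to \infty} \norm{n u_n - 2h/\Sigma^2} = 0$.
\end{assumption}

\begin{theorem} \label{thm:GHP}
Let Assumptions~\ref{ass:crit} and~\ref{ass:kolm} hold, and fix $x \in E$.
For the marked Gromov--Hausdorff--Prohorov topology:
\begin{enumerate}[\rm (i)]
    \item $n \mathscr L_x(\bar{\mathcal T}_n) \to h(x) \bN$ vaguely;
    \item given $\{Z_n > 0\}$, $\bar{\mathcal U}_n$ converges in law to
    $\mathcal U_{\mathrm b,\pi}$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:Vh} is not needed here, so this contains
\cite[Theorem~1.2]{FR} exactly as stated. Theorem~\ref{thm:vague} will be
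a consequence of it, thanks to the next result.

\begin{theorem} \label{thm:kolm}
Assumption~\ref{ass:crit} and condition \eqref{eq:Vh} imply
Assumption~\ref{ass:kolm}.
\end{theorem}

Earlier proofs of Kolmogorov's estimate for general types
\cite{HHKW, HKMPR} assume almost sure extinction and an irreducibility
condition. Finally, we recover \cite[Corollary~1.3]{FR}, in which $\hgt$
denotes the height of a tree.

\begin{corollary} \label{cor:forest}
Let Assumptions~\ref{ass:crit} and~\ref{ass:kolm} hold. The following
convergences are in law, for the marked Gromov--Hausdorff--Prohorov
topology.
\begin{enumerate}[\rm (i)]
    \item For $t > 0$ and $x \in E$,
    $\mathscr L_x(\bar{\mathcal T}_n \mid Z_{\floor{tn}} > 0) \to
    \bN(\,\cdot \mid \hgt \ge t)$.
    \item Start from ancestors with types $(x_{n,i})_i$, where
    $\frac1n \sum_i \delta_{x_{n,i}}$ converges weakly to a finite measure
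    $\nu_0 \ne 0$. Their rescaled trees, ranked by decreasing mass,
    converge in the finite-dimensional sense to the ranked atoms of a
    Poisson process with intensity $\ang{\nu_0,h} \bN$.
\end{enumerate}
\end{corollary}

\subsection{Main proof ideas: a geometric skeleton}

Take $m \approx n/K$ with $K$ large. The \emph{skeleton} $S$ consists of
the particles in generations $0, m, 2m, \dots$ that have a descendant $m$
generations later. Every particle is within distance $2m$ of $S$, so $S$
approximates $T$ in the Hausdorff sense with no further argument. Two
things are left to check.
\begin{itemize}
    \item \emph{The law of $S$.} By Kolmogorov's estimate,
    $(1-s)u_m \approx u_{m/(1-s)}$. The generating function of the number
    of children in $S$ is therefore, up to a small error, a survival
    probability. A second use of the estimate shows that this number is
    geometric, whatever the type of the parent. So $S$ is coded by a simple
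    random walk.
    \item \emph{The mass.} Each vertex of $S$ accounts for about
    $\Sigma^2 m/2$ particles per generation, with types distributed as
    $\pi$. This is a weak law of large numbers, and one variance bound
    handles both $\bar{\mathcal T}_n$ and $\bar{\mathcal U}_n$.
\end{itemize}

Several ingredients are classical. Approximating a tree by erasing its
short branches goes back to Neveu \cite{Neveu} and Neveu and Pitman
\cite{NP}; see also \cite{EPW}. A skeleton on equally spaced levels is
used for L\'evy trees by Duquesne and Le Gall \cite{DLG}, and Duquesne and
Winkel \cite{DW1, DW2} prove single-type invariance principles by erasure.
The geometric law is familiar from reduced trees \cite{FSS}, and reading a
generating function as a survival probability is Slack's device
\cite{Slack}. Lemma~\ref{lem:basic} is a spatial version of the basic
lemma of Kesten, Ney and Spitzer \cite{KNS}, and a second-order expansion
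is also the starting point of \cite{HKMPR}. Our contribution is to
observe that the skeleton forgets the types, to supply the mass estimate,
and to prove Theorem~\ref{thm:kolm} by monotonicity.

Section~\ref{S:mmm} contains standard material on the limiting objects.
Theorem~\ref{thm:kolm} is proved in Section~\ref{S:survival}, the two
points above in Section~\ref{S:skeleton}, and the invariance principles in
Section~\ref{S:proof}. Throughout, we set
\[
    b = \Sigma^2/2,
\]
and $C$ is a constant that depends only on the reproduction law and may
change from line to line.

\section{Marked metric measure spaces} \label{S:mmm}

\subsection{Topology}

We use the framework of \cite{DGP, ALW, FR}. All our spaces are of the
form $\mathcal X = (X,d,\rho,\mu)$, where $(X,d)$ is compact, $\rho \in X$,
and $\mu$ is a nonzero finite measure on $X \times E$. We write
$\abs{\mathcal X} = \abs{\mu}$ for the total mass, and $\supp \mu$ for the
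support of the projection of $\mu$ on $X$. Only
$\{\rho\} \cup \supp \mu$ matters, up to isometries that preserve the root
and the measure. For example, $\bar{\mathcal U}_n$ is also represented by
$(T, d/n, \rho, \tilde\mu_n/n)$.

Convergence in the \emph{marked Gromov--Hausdorff--Prohorov} (GHP)
topology means that the spaces embed isometrically in a common Polish
space $W$ in which the roots converge, the supports converge for the
Hausdorff distance $d_{\mathrm H}$, and the measures converge weakly on
$W \times E$. It implies Gromov-weak convergence, which implies
Gromov-vague convergence; we need nothing else about these two topologies.
For any of the three, measures $\mathbf M_n$ converge \emph{vaguely} to
$\mathbf M$ if
\[
    \mathbf M_n[F; \abs{\mathcal X} \ge \eta] \longrightarrow
    \mathbf M[F; \abs{\mathcal X} \ge \eta]
\]
for all $\eta > 0$ and all bounded continuous $F$.

Fix a convergence-determining sequence of continuous functions
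$f_i \colon E \to [0,1]$, with $f_1 = 1$. For finite measures on
$W \times E$, let
\[
    \norm{\mu - \nu}_{\BL} = \sum_{i \ge 1} 2^{-i} \sup_\phi
    \abs[\big]{ \ang{\mu - \nu, \phi \otimes f_i} },
\]
where $\phi \colon W \to [-1,1]$ ranges over $1$-Lipschitz functions. This
metrises weak convergence. Indeed, convergence for $\norm{\cdot}_{\BL}$
gives convergence of both marginals, hence tightness, and the functions
$\phi \otimes f_i$ identify the limit. The converse is the usual property
of the bounded Lipschitz metric on $W$. Since Lipschitz functions extend,
$\norm{\cdot}_{\BL}$ is unchanged when $W$ is enlarged. By the usual gluing
argument, the marked GHP topology is thus metrised by
\[
    D(\mathcal X, \mathcal X') = \inf \big\{ d_W(\rho,\rho') +
    d_{\mathrm H}(\supp\mu, \supp\mu') + \norm{\mu - \mu'}_{\BL} \big\},
\]
where the infimum is over isometric embeddings in a common space $W$.

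\begin{lemma} \label{lem:compare}
Let $\mathcal X = (X,d,\rho,\mu)$ and $\mathcal Y = (Y,d',\rho',\nu)$, with
$Y$ finite. Let $\delta > 0$, and let $\iota \colon Y \to X$ send $\rho'$
to $\rho$, change distances by at most $\delta$, and satisfy
$d_{\mathrm H}(\supp \mu, \iota(\supp \nu)) \le \delta$. Then
\[
    D(\mathcal X, \mathcal Y) \le (3 + \abs{\nu}) \delta +
    \norm{\mu - \iota_* \nu}_{\BL}.
\]
\end{lemma}

\begin{proof}
Extend $d$ and $d'$ to a metric on $X \sqcup Y$ by placing $x$ and $y$ at
distance $\min_{z \in Y} \{ d(x,\iota(z)) + \delta + d'(z,y) \}$. Each $y$
is at distance $\delta$ from $\iota(y)$. So the roots are $\delta$ apart,
the supports are at most $2\delta$ apart, and
$\norm{\nu - \iota_*\nu}_{\BL} \le \delta \abs{\nu}$.
\end{proof}

\subsection{The Brownian CRT, the CPP and the geometric tree}

An excursion $e \colon [0,\omega] \to \R_+$ codes the quotient of
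$[0,\omega]$ by the pseudo-metric $e(s) + e(t) - 2\min_{[s,t]} e$, rooted
at $0$ and endowed with $\Leb \otimes \pi$. The measure $\bN$ is the image
under this coding of the excursion measure of Brownian motion with
variance $4/\Sigma^2 = 2/b$, normalised by $\bN(\hgt \ge t) = 1/(bt)$. By
Brownian scaling, $\bN(\abs{\mathcal X} \ge \eta)$ is a finite multiple of
$\eta^{-1/2}$.

For the CPP \cite{Popovic}, take a Poisson process $P$ on
$\R_+ \times (0,\infty)$ with intensity $\diff w\, \diff s / s^2$. Let
$\zeta$ be the abscissa of its first atom with $s \ge 1$, which is a
standard exponential variable. For $y < y'$ in $[0,\zeta)$ that are not
abscissae of atoms, set
\[
    d_P(y,y') = 2 \sup\{ s : (w,s) \in P,\ y \le w \le y' \}.
\]
The space $\mathcal U_{\mathrm b,\pi}$ is the completion of this metric
space, with the measure $b \Leb \otimes \pi$ and a root at distance $1$
from all other points.

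For a finite rooted tree $\tau$, let $d_\tau$ be its graph distance and
$\tau(j)$ its $j$-th generation. For $\epsilon > 0$ and $K \ge 2$, define
\[
    \mathcal T^\epsilon(\tau) = \Big( \tau, \epsilon d_\tau, \rho,\,
    b\epsilon^2 \sum_{v \in \tau} \delta_v \otimes \pi \Big),
    \qquad
    \mathcal U_K^\epsilon(\tau) = \Big( \tau, \epsilon d_\tau, \rho,\,
    b\epsilon \sum_{v \in \tau(K-1)} \delta_v \otimes \pi \Big).
\]
Let $\Gamma$ be the Bienaym\'e--Galton--Watson tree with the critical
geometric offspring law $(2^{-k-1})_{k \ge 0}$, and let $\Gamma_K$ be
$\Gamma$ conditioned on $\Gamma(K-1) \ne \emptyset$. The next lemma is
classical, see \cite{Aldous, LeGall, Popovic}. We recall the couplings
that prove it, in order to check the constants and the topology.

\begin{lemma} \label{lem:geometric}
As $K \to \infty$, $\mathcal T^{1/K}(\Gamma_K)$ converges in law to
$\bN(\,\cdot \mid \hgt \ge 1)$, and $\mathcal U_K^{1/K}(\Gamma_K)$ converges
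in law to $\mathcal U_{\mathrm b,\pi}$, for the marked GHP topology.
\end{lemma}

\begin{proof}
With an extra edge below the root, the contour of $\Gamma_K$ is an
excursion of simple random walk conditioned to reach $K$. Vertices of
generation $j$ correspond to steps from $j$ to $j+1$.

\emph{The CRT.} Take a reflected Brownian motion with variance $2/b$, and
let $e \colon [0,\omega] \to \R_+$ be its first excursion that reaches $1$.
Observe the motion each time it has moved by $1/K$. This gives a reflected
simple random walk, whose steps have i.i.d.\ durations with mean
$b/(2K^2)$. The excursion of the walk that corresponds to $e$ is the
contour of a copy of $\Gamma_K$. Let $\iota$ send the root to $0$ and every
other vertex to the time at which its upward step ends. The motion stays
within $1/K$ of the rescaled walk, so Lemma~\ref{lem:compare} applies with
$\delta = O(1/K)$. In any subinterval of $[0,\omega]$, the numbers of
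upward and downward steps differ by $O(K)$. By the law of large numbers,
$bK^{-2} \sum_v \delta_{\iota(v)}$ therefore converges weakly to $\Leb$ on
$[0,\omega]$, in probability. The projection of $[0,\omega]$ on the tree is
continuous, and the first claim follows.

\emph{The CPP.} Let $v_1 < \dots < v_N$ be the vertices of
$\Gamma_K(K-1)$. After leaving $v_i$, the contour starts from $K-1$ and
descends to some level $K - H_i$ before it returns to $K$ or stops at $0$.
By gambler's ruin, we may take the $H_i$ i.i.d.\ with
$\P(H_i \ge j) = 1/j$, and $N$ the first index with $H_N \ge K$. The
distance between $v_i$ and $v_{i'}$ is $2\max_{i \le l < i'} H_l$.

Now list the atoms of $P$ with $s \ge 1/K$ from left to right as
$(w_i,s_i)_{i \ge 1}$, and put $w_0 = 0$. We can choose
$H_i = \floor{K s_i}$, and then $w_N = \zeta$. Let $\iota(v_i)$ be the
midpoint of $(w_{i-1},w_i)$. Lemma~\ref{lem:compare} applies with
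$\delta = 2/K$. The $w_i$ form a Poisson process of rate $K$, so
$K^{-1} \sum_{i \le N} \delta_{\iota(v_i)}$ converges weakly to $\Leb$ on
$[0,\zeta]$, in probability. The natural map from $[0,\zeta]$ to the CPP is
continuous outside a countable set, and the second claim follows.
\end{proof}

\section{The survival probability} \label{S:survival}

From now on Assumption~\ref{ass:crit} is in force. By \eqref{eq:mean} with
$f = 1$, the constant $C_0 = \sup_{k \ge 0} \norm{M^k 1}$ is finite. For
measurable $f \colon E \to [0,1]$, let
\[
    G^k f(x) = 1 - \E_x\Big[ \prod_{v \in U_k} \big(1 - f(X_v)\big) \Big].
\]
The maps $G^k$ are monotone, they form a semigroup by the branching
property, and $G^k 1 = u_k$. Since
$\abs{\prod a_i - \prod a_i'} \le \sum \abs{a_i - a_i'}$ for numbers in
$[0,1]$, we also have
\begin{equation} \label{eq:lip}
    \norm{G^k f - G^k g} \le C_0 \norm{f - g} \qquad \text{for all } k \ge 0.
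\end{equation}

In the rest of this section we assume \eqref{eq:Vh}. We compare $G^k$ with
the flow $q_t(\lambda) = \lambda/(1 + bt\lambda)$ of the equation
$\dot q = -bq^2$. Constants are identified with constant functions.

\begin{lemma} \label{lem:basic}
As $\lambda \to 0$ and $k \to \infty$, with no relation between them,
\[
    \norm{G^k \lambda - q_k(\lambda) h} = o(\lambda).
\]
\end{lemma}

\begin{proof}
If $0 \le f \le \lambda$, the Bonferroni inequalities and uniform
integrability give
\[
    0 \le G^1 f - Mf + \tfrac12 Vf \le
    \lambda^2 \sup_x \E\big[ \abs{\Xi_x}^2 \min(1, \lambda \abs{\Xi_x}) \big]
    = o(\lambda^2).
\]
By induction, for fixed $\ell$ and uniformly on $E$,
\[
    G^\ell \lambda = \lambda M^\ell 1 + O(\lambda^2), \qquad
    G^\ell(\lambda h) = \lambda h - \frac{\lambda^2}{2}
    \sum_{i < \ell} M^i(Vh) + o(\lambda^2).
\]
Fix $\epsilon > 0$. By \eqref{eq:mean} and \eqref{eq:Vh}, we can choose
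$\ell$ so that $\norm{M^p 1 - h} < \epsilon$ for all $p \ge \ell$, and
$\norm{\frac{1}{2\ell}\sum_{i<\ell} M^i(Vh) - bh} < \epsilon$. Then, for all
small enough $\lambda$,
\[
    \norm{G^p \lambda - q_p(\lambda) h} \le \epsilon \lambda
    \quad (\ell \le p < 2\ell), \qquad
    \norm{G^\ell(\lambda h) - q_\ell(\lambda) h} \le \epsilon \ell \lambda^2.
\]
Write $k \ge \ell$ as $p + J\ell$ with $\ell \le p < 2\ell$, and set
$\lambda_j = q_{p + j\ell}(\lambda) \le \lambda$, so that
$\lambda_{j+1} = q_\ell(\lambda_j)$. Pass from $G^k \lambda$ to
$\lambda_J h$ through the functions $G^{(J-j)\ell}(\lambda_j h)$,
$0 \le j \le J$. Applying \eqref{eq:lip} to each difference yields
\[
    \norm{G^k \lambda - q_k(\lambda) h}
    \le C_0 \epsilon \Big( \lambda + \sum_{j \ge 0} \ell \lambda_j^2 \Big)
    \le C_0 \epsilon \Big( \lambda + \int_0^\infty q_t(\lambda)^2 \,\diff t \Big)
    = C_0 \Big(1 + \frac1b\Big) \epsilon \lambda. \qedhere
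\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kolm}]
All estimates below are uniform on $E$. For fixed $A > 0$, monotonicity and
Lemma~\ref{lem:basic} give
\[
    n u_n \ge n G^n(A/n) = \frac{A h}{1 + bA} + o(1).
\]
Letting $A \to \infty$ proves the lower bound.

For the upper bound, let $\theta_k = \norm{u_k}$, which is non-increasing.
Given $\epsilon > 0$, Lemma~\ref{lem:basic} provides $\lambda > 0$ such
that, for all large $k$,
\[
    \lambda u_k(x) \le \E_x\big[1 - (1-\lambda)^{Z_k}\big] = G^k\lambda(x)
    \le \frac{\norm{h}}{bk} + \epsilon \lambda.
\]
Hence $\theta_k \to 0$. We may thus apply the lemma with
$\lambda = \theta_k$, and obtain
\begin{equation} \label{eq:upper}
    u_{k+l} = G^l u_k \le G^l \theta_k \le \frac{h}{bl} + o(\theta_k),
    \qquad k, l \to \infty.
\end{equation}
The choice $l = k$ gives
$2k\theta_{2k} \le 2\norm{h}/b + \frac12 k\theta_k$ for large $k$. So
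$k\theta_k$ is bounded along the powers of two, and $\theta_k = O(1/k)$ by
monotonicity. Finally, for $\delta \in (0,1)$, the choice
$k = \floor{\delta n}$ and $l = n-k$ in \eqref{eq:upper} gives
$n u_n \le h/(b(1-\delta)) + o(1)$. Let $\delta \to 0$.
\end{proof}

\section{The skeleton} \label{S:skeleton}

In this section Assumptions~\ref{ass:crit} and~\ref{ass:kolm} hold, and
\eqref{eq:Vh} is not used. In particular $\norm{u_k} \le C/k$, and $T$ is
almost surely finite. For $m \ge 1$, define
\[
    S(j) = \{ v \in U_{jm} : v \text{ has a descendant in } U_{(j+1)m} \},
    \qquad S = \bigcup_{j \ge 0} S(j).
\]
On $\{Z_m > 0\}$, $S$ is a planar tree rooted at $\rho$: the parent of
$v \in S(j+1)$ is its ancestor in $U_{jm}$. Passing from $T$ to $S$ rounds
the generation of a most recent common ancestor down to a multiple of $m$.
Moreover, a particle in generation $k \ge m$ has an ancestor in
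$S(\floor{k/m} - 1)$. Therefore
\begin{equation} \label{eq:net}
    d \le m\, d_S \le d + 2m \ \text{ on } S \times S, \qquad
    d(v,S) \le 2m \ \text{ for all } v \in T.
\end{equation}

\subsection{The law of the skeleton}

\begin{lemma} \label{lem:law}
As $m \to \infty$, the law of $S$ under $\P_x(\,\cdot \mid Z_m > 0)$
converges in total variation to that of $\Gamma$, uniformly on
$\{h \ge c\}$ for every $c > 0$.
\end{lemma}

\begin{proof}
Given the first $m$ generations, each $v \in U_m$ belongs to $S$
independently, with probability $u_m(X_v)$. Fix $s \in [0,1)$ and let
$\ell = \floor{m/(1-s)}$. By Assumption~\ref{ass:kolm},
$\norm{(1-s)u_m - u_\ell} = o(1/m)$. Using \eqref{eq:lip}, the identity
$G^m u_\ell = u_{m+\ell}$, and Assumption~\ref{ass:kolm} again, we get
\[
    \E_x\big[1 - s^{\abs{S(1)}}\big] = G^m\big((1-s)u_m\big)(x)
    = u_{m+\ell}(x) + o(1/m) = \frac{1-s}{2-s}\, u_m(x) + o(1/m),
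\]
uniformly in $x$. So the generating function of $\abs{S(1)}$ given
$\{Z_m > 0\}$ converges to $1/(2-s) = \sum_k 2^{-k-1} s^k$, uniformly on
$\{h \ge c\}$. Let $\Delta_m(x)$ be the total variation distance between
this conditional law and the geometric law. Then $\Delta_m \to 0$
uniformly on $\{h \ge c\}$, while $m u_m \le c/b + o(1)$ on $\{h < c\}$.
Since $c$ is arbitrary,
\[
    \norm{u_m \Delta_m} = o(1/m).
\]

Given the first $jm$ generations and the set $S(j)$, the subtrees rooted at
the vertices $v \in S(j)$ are independent, with laws
$\P_{X_v}(\,\cdot \mid Z_m > 0)$. We can therefore reveal $S$ level by level
and couple it with $\Gamma$, so that the offspring numbers disagree at $v$
with conditional probability $\Delta_m(X_v)$. The probability that
$Z_m > 0$ and that a disagreement occurs in the first $J$ levels is at most
\[
    \sum_{j < J} \E_x\Big[ \sum_{v \in S(j)} \Delta_m(X_v) \Big]
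    = \sum_{j < J} M^{jm}(u_m \Delta_m)(x) = o(1/m).
\]
Divide by $u_m(x)$, then let $J \to \infty$, using that $\Gamma$ is almost
surely finite.
\end{proof}

\subsection{The mass carried by the skeleton}

Fix an integer $r \ge 2$, and from now on set
\[
    K = r^2, \qquad m = \floor{n/K}.
\]
For $j \ge 0$ and $(j+1)m \le k \le (j+2)m$, we compare generation $k$ with
level $j$ of the skeleton through
\[
    A_{j,k} = \norm[\Big]{ \tilde\mu_k - bm \sum_{v \in S(j)}
    \delta_v \otimes \pi }_{\BL},
\]
computed in the space $(T, d/n)$. Since
$\E_x\abs{S(j)} = M^{jm} u_m(x) \le C/m$, we always have
\begin{equation} \label{eq:crude}
    \E_x[A_{j,k}] \le \E_x\big[ Z_k + bm \abs{S(j)} \big] \le C.
\end{equation}

\begin{lemma} \label{lem:mass}
As $n \to \infty$ with $r$ fixed, $\E_x[A_{j,k}] \le C/\sqrt r + o(1)$,
uniformly in $x \in E$, $j \ge r$ and $(j+1)m \le k \le (j+2)m$.
\end{lemma}

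\begin{proof}
By \eqref{eq:crude} and dominated convergence in the series that defines
$\norm{\cdot}_{\BL}$, it is enough to treat a single function $f = f_i$.
Let $\ell = k - jm \in [m,2m]$ and
\[
    Y = \sum_{v \in U_\ell} f(X_v) - bm \ang{\pi,f} \indic_{\{Z_m > 0\}}.
\]
Denote by $Y_v$ the same variable computed in the subtree rooted at $v$.

Both $M^\ell f$ and $bm\ang{\pi,f}u_m$ converge uniformly to
$\ang{\pi,f}h$. Hence $\abs{\E_y[Y]} \le \alpha_m$ for some $\alpha_m \to 0$
that does not depend on $y$ or $\ell$. Next, the functions
$s_p(y) = \E_y[Z_p^2]$ satisfy $s_{p+1} = M s_p + V(M^p 1)$, so that
\[
    s_\ell = M^\ell 1 + \sum_{p < \ell} M^{\ell-1-p} \big( V(M^p 1) \big)
    \le C\ell.
\]
As $u_m \le C/m$, it follows that $\E_y[Y^2] \le Cm$. The variables
$(Y_v)_{v \in U_{rm}}$ are independent given the first $rm$ generations.
Moreover, the Cauchy--Schwarz inequality gives
$\E_y[Z_{rm}^{1/2}] \le (u_{rm}(y)\, \E_y[Z_{rm}])^{1/2} \le C/\sqrt{rm}$.
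Therefore, for all $y \in E$,
\begin{equation} \label{eq:lln}
    \E_y\abs[\Big]{ \sum_{v \in U_{rm}} Y_v }
    \le \E_y\Big[ \alpha_m Z_{rm} + \sqrt{C m Z_{rm}} \Big]
    \le C_0 \alpha_m + \frac{C}{\sqrt r}.
\end{equation}

Now let $\phi \colon T \to [-1,1]$ be $1$-Lipschitz for $d/n$. For
$v \in U_k \cup S(j)$, replace $\phi(v)$ by the value of $\phi$ at the
ancestor of $v$ in generation $(j-r)m$. This changes it by at most
$(r+2)m/n \le 3/r$. Writing $v \succeq w$ when $v$ descends from $w$, we
obtain
\[
    \abs[\Big]{ \sum_{v \in U_k} \phi(v) f(X_v)
    - bm \ang{\pi,f} \sum_{v \in S(j)} \phi(v) }
    \le \frac3r \big( Z_k + bm\abs{S(j)} \big)
    + \sum_{w \in U_{(j-r)m}} \abs[\Big]{
    \sum_{\substack{v \in U_{jm} \\ v \succeq w}} Y_v }.
\]
The right-hand side does not depend on $\phi$. By \eqref{eq:crude}, the
branching property and \eqref{eq:lln}, its expectation is at most
$3C/r + C_0(C_0\alpha_m + C/\sqrt r)$.
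\end{proof}

\section{Proof of the invariance principles} \label{S:proof}

\subsection{Convergence conditionally on survival}

\begin{proposition} \label{prop:main}
Let Assumptions~\ref{ass:crit} and~\ref{ass:kolm} hold. Under
$\P_x(\,\cdot \mid Z_n > 0)$, $\bar{\mathcal T}_n$ converges in law to
$\bN(\,\cdot \mid \hgt \ge 1)$ and $\bar{\mathcal U}_n$ converges in law to
$\mathcal U_{\mathrm b,\pi}$, for the marked GHP topology. This holds
uniformly on $\{h \ge c\}$ for every $c > 0$.
\end{proposition}

\begin{proof}
Let $x = x_n$ be any sequence in $\{h \ge c\}$, and write
$\P^* = \P_x(\,\cdot \mid Z_n > 0)$. For large $n$ we have
$\P^* \le C'n\,\P_x$. Here and below, $C'$ may depend on $c$ but not on
$r$. Let $K$ and $m$ be as above, and let $\epsilon = m/n$. Then
$\epsilon \le 1/K$, and $\epsilon \to 1/K$ as $n \to \infty$.

\emph{Limit of the skeleton.} Let $B$ be the event that some vertex of
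$S(K-1)$ has no descendant in $U_n$. Since $m \le n - (K-1)m \le m + K$,
Assumption~\ref{ass:kolm} gives
\[
    \P_x(B) \le M^{(K-1)m}\big( u_m - u_{n-(K-1)m} \big)(x) = o(1/n).
\]
Outside $B$, the events $\{Z_n > 0\}$ and $\{S(K-1) \ne \emptyset\}$
coincide. By Lemma~\ref{lem:law}, the law of $S$ under $\P^*$ thus
converges in total variation to that of $\Gamma_K$. Hence
$\mathcal T^\epsilon(S)$ and $\mathcal U^\epsilon_K(S)$ converge in law to
$\mathcal T^{1/K}(\Gamma_K)$ and $\mathcal U_K^{1/K}(\Gamma_K)$ as
$n \to \infty$. Lemma~\ref{lem:geometric} identifies the limits of the
latter as $r \to \infty$. By the standard theorem on iterated limits in law
\cite[Theorem~3.2]{Billingsley}, it only remains to prove that
\begin{equation} \label{eq:goal}
    \lim_{r \to \infty} \limsup_{n \to \infty}
    \E^*\Big[ 1 \wedge D\big(\bar{\mathcal U}_n, \mathcal U^\epsilon_K(S)\big)
    + 1 \wedge D\big(\bar{\mathcal T}_n, \mathcal T^\epsilon(S)\big) \Big] = 0.
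\end{equation}
For both terms we use Lemma~\ref{lem:compare}, with $\iota$ the inclusion
of $S$ in $(T,d/n)$ and $\delta = 2/K$. By \eqref{eq:net}, $\iota$ changes
distances by at most $\delta$.

\emph{The $n$-th generation.} Outside $B$, the Hausdorff distance between
$U_n$ and $S(K-1)$ is at most $(m+K)/n$, which is less than $\delta$ for
large $n$. So
\[
    D\big(\bar{\mathcal U}_n, \mathcal U^\epsilon_K(S)\big)
    \le \frac2K \Big( 3 + \frac{bm}{n} \abs{S(K-1)} \Big)
    + \frac1n A_{K-1,n}.
\]
By \eqref{eq:crude} and Lemma~\ref{lem:mass}, the right-hand side has
$\P^*$-expectation at most $C'/\sqrt r + o(1)$. Also $\P^*(B) \to 0$.

\emph{The whole tree.} Fix an integer $R \ge 1$. We have
$\P^*(Z_{RKm} > 0) \le C'/R$ for large $n$. On the complementary event,
\eqref{eq:net} and the triangle inequality for $\norm{\cdot}_{\BL}$ give
\[
    D\big(\bar{\mathcal T}_n, \mathcal T^\epsilon(S)\big)
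    \le \frac2K \Big( 3 + \frac{bm^2}{n^2} \sum_{j < RK} \abs{S(j)} \Big)
    + \frac{1}{n^2} \sum_{k < m} Z_k
    + \frac{1}{n^2} \sum_{j < RK} \sum_{k=(j+1)m}^{(j+2)m-1} A_{j,k}.
\]
The first two terms have $\P^*$-expectation at most $C'R/K$. In the third,
we use \eqref{eq:crude} for $j < r$ and Lemma~\ref{lem:mass} for $j \ge r$.
Its $\P^*$-expectation is at most
\[
    C' \frac{m}{n} \Big( r + \frac{RK}{\sqrt r} \Big) + o(1)
    \le C' \Big( \frac1r + \frac{R}{\sqrt r} \Big) + o(1).
\]
Altogether, the upper limit in \eqref{eq:goal} is at most
$C'(1/R + R/\sqrt r)$. Let $r \to \infty$ and then $R \to \infty$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:GHP}]
Point~(ii) is part of Proposition~\ref{prop:main}. For point~(i), fix
$t > 0$ and apply the proposition with $\floor{tn}$ in place of $n$. By
Brownian scaling,
\begin{equation} \label{eq:t}
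    \mathscr L_x\big(\bar{\mathcal T}_n \mid Z_{\floor{tn}} > 0\big)
    \longrightarrow \bN(\,\cdot \mid \hgt \ge t),
\end{equation}
uniformly on $\{h \ge c\}$. Let $F$ be bounded and continuous, and let
$\eta > 0$. Since $\bN(\abs{\mathcal X} = \eta) = 0$, it follows from
\eqref{eq:t} and Assumption~\ref{ass:kolm} that
\[
    n\E_x\big[ F(\bar{\mathcal T}_n);\ \abs{\bar{\mathcal T}_n} \ge \eta,\
    Z_{\floor{tn}} > 0 \big] \longrightarrow
    h(x)\, \bN\big[ F;\ \abs{\mathcal X} \ge \eta,\ \hgt \ge t \big].
\]
This is uniform on all of $E$, because on $\{h < c\}$ both sides are at
most $c \sup\abs{F}/(bt) + o(1)$ in absolute value. By Markov's inequality,
\[
    n\P_x\big( \abs{\bar{\mathcal T}_n} \ge \eta,\ Z_{\floor{tn}} = 0 \big)
    \le \frac{1}{\eta n} \sum_{k < \floor{tn}} \E_x[Z_k]
    \le \frac{C_0 t}{\eta}.
\]
Moreover $\bN(\abs{\mathcal X} \ge \eta,\ \hgt < t) \to 0$ as $t \to 0$, by
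dominated convergence. Letting $t \to 0$ proves point~(i), uniformly in
$x \in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vague}]
By Theorem~\ref{thm:kolm}, Theorem~\ref{thm:GHP} applies. Point~(i) follows
because the marked GHP topology is finer than the Gromov-vague topology.
Given $\{Z_n > 0\}$, $Z_n/n = \abs{\bar{\mathcal U}_n}$ converges in law to
$b\zeta$, which is almost surely positive. Hence
$\P_x(0 < Z_n \le \eta_n n) = o(1/n)$. Point~(ii) then follows from
Assumption~\ref{ass:kolm} and Theorem~\ref{thm:GHP}~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Point~(i) is \eqref{eq:t}. For point~(ii), let $F \ge 0$ be bounded and
continuous. Since Theorem~\ref{thm:GHP}~(i) holds uniformly in $x$ and $h$
is bounded and continuous,
\[
    \prod_i \Big( 1 - \E_{x_{n,i}}\big[ 1 - e^{-F(\bar{\mathcal T}_n)};\
    \abs{\bar{\mathcal T}_n} \ge \eta \big] \Big) \longrightarrow
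    \exp\Big( -\ang{\nu_0,h}\, \bN\big[ 1 - e^{-F};\
    \abs{\mathcal X} \ge \eta \big] \Big).
\]
These are the Laplace functionals of the point process of trees with mass
at least $\eta$, and of its Poisson limit. In the limit, the masses are
almost surely distinct, so ranking is continuous. The number of atoms tends
to infinity as $\eta \to 0$, which gives the convergence of any fixed
number of ranked trees.
\end{proof}

\appendix

\section{The condition on \texorpdfstring{$Vh$}{Vh} cannot be dropped}
\label{A:example}

Let $E = \{\frac12, \frac32\} \times [0,1]$. A particle of type $(a,y)$ has
two children with probability $a/2$, and none otherwise. Both children have
second coordinate $y/2$. If $y > 0$, their first coordinates are $\frac12$
and $\frac32$. If $y = 0$, they share the same first coordinate, chosen
uniformly. In both cases, for $n \ge 1$,
\[
    M^n f(a,y) = \frac a2 \Big( f\big(\tfrac12, 2^{-n}y\big)
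    + f\big(\tfrac32, 2^{-n}y\big) \Big).
\]
So Assumption~\ref{ass:crit} holds with $h(a,y) = a$ and $\pi$ uniform on
$\{\frac12,\frac32\} \times \{0\}$. The offspring numbers are bounded, and
$\E[\abs{\Xi_{(a,y)}}^2] = 2a$ is continuous. Thus Assumption~1 of
\cite{FR} holds as printed.

However, $Vh(a,0) = 5a/4$, whereas $Vh(a,y) = 3a/4$ for $y > 0$. In
particular $\Sigma^2 = 5/4$. If the ancestor has $y > 0$, the second
coordinate never vanishes. Forgetting it leaves a two-type process with
variance $3/4$, to which Theorem~\ref{thm:vague} applies. The limiting
trees therefore have variance $3/4$, and both conclusions of that theorem
fail for the value $\Sigma^2 = 5/4$. Assumption~\ref{ass:kolm} fails as
well, so the example does not contradict Theorem~\ref{thm:GHP}.

\end{document}
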